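\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fF}{\mathfrak F}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\def\p#1{{\bP^{#1}}}

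\title[Instanton bundles from disjoint conics]{Non--ordinary instanton bundles on Fano threefolds\\ from disjoint conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Antonelli, Casnati and Genc which determines the quantum numbers of non--ordinary instanton bundles on Fano threefolds of index at least $2$ and on ordinary prime Fano threefolds. The main simplification is in the prime case. There the bundle associated to two or more general conics has a first order deformation along which its section does not extend, and integrating this deformation gives an instanton bundle. No induction on the quantum number and no smoothing of singular sheaves are needed. The argument applies to every Fano threefold of index $1$ containing a conic with trivial normal bundle, whatever its Picard number.
\end{abstract}

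\maketitle

\section{Introduction}
A {\sl Fano threefold} is a smooth complex projective threefold $X$ with $\omega_X^{-1}$ ample. We write $\omega_X\cong\cO_X(-i_Xh)$ with $\cO_X(h)$ ample and the {\sl index} $i_X$ as large as possible. We call $X$ {\sl prime} if $\omega_X$ generates $\Pic(X)$. Slopes $\mu(\cF)=c_1(\cF)h^2/\rk(\cF)$ and $\mu$--(semi)stability always refer to $h$. In this paper a {\sl conic} is a smooth rational curve $C\subseteq X$ with $hC=2$.

The notion of instanton bundle was carried over from $\p3$ to Fano threefolds of Picard number one by Faenzi \cite{Fa} and Kuznetsov \cite{Kuz}, and to all Fano threefolds in \cite{C--C--G--M}. In those papers the first Chern class has the same parity as the index. Antonelli, Casnati and Genc \cite{A--C--G} allowed both parities, as follows.

\begin{definition}
Let $X$ be a Fano threefold, $\varepsilon\in\{0,1\}$ and $q:=\lfloor(i_X+1-\varepsilon)/2\rfloor$.

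A $\mu$--semistable rank $2$ bundle $\cE$ on $X$ with $c_1(\cE)=-\varepsilon h$ is an instanton bundle if
$$
h^0\big(\cE\big)=h^1\big(\cE(-qh)\big)=0.
$$
Its quantum number is $k:=c_2(\cE)h$. It is called even if $\varepsilon=0$, and non--ordinary if $i_X-\varepsilon$ is odd.
\end{definition}

For $\varepsilon=1$ the vanishing of $h^0\big(\cE\big)$ already follows from semistability. The main result of \cite{A--C--G} determines the quantum numbers of non--ordinary instanton bundles. It consists of a lower bound and two existence statements \cite[Theorems 1.4, 1.5 and 1.6]{A--C--G}. We prove all three, without using any result of that paper.

\medbreak
Section \ref{sGeneral} collects standard tools. In Section \ref{sSharp} we prove the lower bound.

\begin{theorem}
\label{tSharp}
Let $X$ be a Fano threefold.

The quantum number $k$ of every indecomposable non--ordinary instanton bundle on $X$ is even, and
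\begin{equation}
\label{Bound}
k\ge\begin{cases}
4&\text{if $i_X=1$, or if $i_X=2$ and $h^3\ge6$,}\\
2&\text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

The only delicate point is to exclude $k=2$ when $i_X=2$ and $h^3\ge6$. In \cite{A--C--G} this requires the classification of the curves of degree $2$ and arithmetic genus $0$, including the non--reduced ones, on three threefolds. We replace it by a dimension count in a Grassmannian.

\medbreak
In Section \ref{sExistence} we treat existence in higher index. The bundles are those of \cite[Construction 5.2]{A--C--G}, which on $\p3$ go back to Hartshorne \cite[Example 3.1.2]{Ha}. Here we only shorten the proof of their stability.

\begin{theorem}
\label{tExistence}
Let $X$ be a Fano threefold such that $i_X\ge2$ and $\cO_X(h)$ is very ample. Choose $\varepsilon$ so that $i_X-\varepsilon$ is odd.

If $k$ is even and satisfies Inequality \eqref{Bound}, then $X$ contains a union $Z$ of $k/2+q-1$ disjoint conics. For every such $Z$, the bundle $\cE_Z$ of Construction \ref{conSerre} is a $\mu$--stable non--ordinary instanton bundle with quantum number $k$.
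\end{theorem}

\medbreak
The hardest part of the result is the case $i_X=1$. It is proved in Section \ref{sPrime}, which depends only on Section \ref{sGeneral}.

\begin{theorem}
\label{tPrime}
Let $X$ be a prime Fano threefold with very ample $\cO_X(h)$ or, more generally, any Fano threefold with $i_X=1$ containing a conic with trivial normal bundle.

Every even $k\ge4$ is the quantum number of a $\mu$--stable even instanton bundle $\cE$ on $X$ with $h^2\big(\cE\otimes\cE^\vee\big)=0$.
\end{theorem}

For prime $X$ and $k=4$, existence is due to Brambilla and Faenzi \cite[Theorem 4.1]{B--F}. Building on their method, \cite[Section 6]{A--C--G} obtains all even $k\ge4$ when the prime threefold $X$ is {\sl ordinary}, that is, when some line in $X$ has normal bundle $\cO_{\p1}\oplus\cO_{\p1}(-1)$. That proof, the only earlier one known to us, is an induction on $k$. At each step one takes the kernel of a surjection from the previous bundle onto the structure sheaf of a conic. One then has to show that this singular sheaf deforms to a locally free one, by counting moduli and analysing the double duals of the nearby sheaves. The case of higher Picard number is left open in general in \cite{A--C--G}. The later existence theorems of Comaschi and Faenzi \cite{C--F} dispense with the assumption on lines, but in rank $2$ and index $1$ they concern $c_1=-h$.

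Our proof stays among vector bundles. The bundle $\cF$ associated to a union $Z$ of $k/2$ disjoint conics fails to be an instanton bundle for one reason only: it has a section $\sigma$. Tensoring the Koszul complex of $\sigma$ by $\cF$ shows both that $\cF$ is unobstructed and that the map
$$
H^1\big(\cF\otimes\cF^\vee\big)\longrightarrow H^1\big(\cF\big)\cong\bC^{k/2-1},\qquad \eta\longmapsto\eta\cup\sigma,
$$
is onto. Hence for $k\ge4$ a single deformation removes the section.

The bundle $\cF$ appears in \cite{A--C--G}, where it is set aside for $k\ge4$ because of its section, and in the work of Casnati and Lopez \cite[Example 4.1]{C--L}, who compute $h^1\big(\cF\big)$. Our proof that it is unobstructed follows the one given for $i_X\ge2$ in \cite[Proposition 8.1]{A--C--G}. Deforming strictly semistable sheaves to stable ones is a familiar strategy (see e.g. \cite{B--F,C--F}), and the cup product test for extending a section is classical in Brill--Noether theory \cite[Chapter IV]{A--C--G--H}. What we add is the observation that this test, applied to $\cF$, proves the theorem for all $k$ at once.

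\medbreak
Finally, in Section \ref{sFurther} we recover in a few lines some complementary statements of \cite{A--C--G}.

\section{General results}
\label{sGeneral}
Let $X$ be a Fano threefold and set $d:=h^3$. We use the following basic facts, for which see \cite[Chapters 2 and 3]{I--P}. The group $\Pic(X)\cong H^2(X,\bZ)$ is free of finite rank. By Kodaira vanishing, $\chi(\cO_X)=1$ and
$$
h^1\big(\cO_X(th)\big)=h^2\big(\cO_X(th)\big)=0,\qquad t\in\bZ,
$$
and $\chi(\cO_X(-h))=0$ if $i_X\ge2$. If $i_X\ge3$, then $X$ is $\p3$ or a smooth quadric $Q\subseteq\p4$. If $i_X=2$, then $h^0\big(\cO_X(h)\big)=\chi(\cO_X(h))=d+2$, and $\cO_X(h)$ is very ample exactly when $d\ge3$.

Until the end of Section \ref{sPrime} we choose $\varepsilon$ so that $i_X-\varepsilon$ is odd. Then $i_X-\varepsilon=2q-1$ and
$$
(i_X,\varepsilon,q)\in\{\ (4,1,2),\ (3,0,2),\ (2,1,1),\ (1,0,1)\ \}.
$$

Let $\cF$ be a rank $2$ bundle on $X$. The Riemann--Roch formula reads
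\begin{equation}
\label{RR}
\chi(\cF)=1+\chi(\det(\cF))-\frac12c_2(\cF)(c_1(\cF)+i_Xh).
\end{equation}
A saturated rank $1$ subsheaf of $\cF$ is reflexive, hence a line bundle $\cO_X(D)$. It gives an exact sequence
\begin{equation}
\label{seqSaturated}
0\longrightarrow\cO_X(D)\longrightarrow\cF\longrightarrow\cI_{W}(-D)\otimes\det(\cF)\longrightarrow0,
\end{equation}
where $W$ is a possibly empty curve with class $c_2(\cF(-D))$. In particular, $\cF$ is $\mu$--stable if and only if $h^0\big(\cF(-D)\big)=0$ whenever $Dh^2\ge\mu(\cF)$.

We need the Serre correspondence in the following form (see \cite[Theorem 1.1]{Ar}).

\begin{theorem}
\label{tSerre}
Let $Z\subseteq X$ be a smooth, possibly disconnected, curve. Let $\cL$ be a line bundle on $X$ with $\cL\otimes\cO_Z\cong\det(\cN_{Z\vert X})$ and $h^2\big(\cL^\vee\big)=0$.

Then $Z$ is the zero scheme of a section of a rank $2$ bundle $\cF$ with $\det(\cF)\cong\cL$. In particular $\cF\otimes\cO_Z\cong\cN_{Z\vert X}$.
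\end{theorem}

\begin{construction}
\label{conSerre}
Let $Z\subseteq X$ be a union of $s\ge1$ disjoint conics. Both $\det(\cN_{Z\vert X})$ and $\cL:=\cO_X((i_X-1)h)$ have degree $2i_X-2$ on each component of $Z$, so Theorem \ref{tSerre} gives a bundle $\cF$. Its twist $\cE_Z:=\cF((1-q-\varepsilon)h)$ fits into
\begin{equation}
\label{seqConics}
0\longrightarrow\cO_X((1-q-\varepsilon)h)\longrightarrow\cE_Z\longrightarrow\cI_Z((q-1)h)\longrightarrow0.
\end{equation}
Thus $c_2(\cE_Z)=Z+(1-q-\varepsilon)(q-1)h^2$. We have $(1+\varepsilon)d=2$ when $q=2$, and $h^1\big(\cI_Z(-h)\big)=h^0\big(\cO_Z(-h)\big)=0$ in all cases. Therefore
\begin{equation}
\label{Invariants}
c_1(\cE_Z)=-\varepsilon h,\qquad c_2(\cE_Z)h=2(s-q+1),\qquad h^1\big(\cE_Z(-qh)\big)=0.
\end{equation}
\end{construction}

The next lemma is standard deformation theory. We include its proof for completeness.

\begin{lemma}
\label{lDeform}
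Let $\cF$ be a vector bundle on $X$ with $h^2\big(\cF\otimes\cF^\vee\big)=0$. Assume that the cup product with some $\eta\in H^1\big(\cF\otimes\cF^\vee\big)$ is an injective map $H^0\big(\cF\big)\to H^1\big(\cF\big)$.

Then there are a smooth connected affine curve $T$, a point $0\in T$ and a vector bundle $\fF$ on $X\times T$ such that $\fF_0\cong\cF$ and $h^0\big(\fF_t\big)=0$ for all but finitely many $t\in T$.
\end{lemma}
\begin{proof}
Write $\cF=\cV/\cK$, where $\cV=\cO_X(-mh)^{\oplus N}$ and $m$ is so large that $\Ext^1_X\big(\cV,\cF\big)=0$. Then the connecting map $\Hom_X\big(\cK,\cF\big)\to\Ext^1_X\big(\cF,\cF\big)$ is onto, and $\Ext^1_X\big(\cK,\cF\big)\subseteq\Ext^2_X\big(\cF,\cF\big)=0$. This vanishing implies that the Quot scheme of $\cV$ is smooth at $\cF$, where its tangent space is $\Hom_X\big(\cK,\cF\big)$ (see \cite[Propositions 2.2.7 and 2.2.8]{H--L}). Up to sign, the connecting map sends a tangent vector to the class of the corresponding first order deformation of $\cF$.

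Take a smooth curve $(T,0)$ through this point whose tangent vector lifts $\eta$, and let $\fF$ be the universal quotient on $X\times T$. After shrinking, $T$ is affine, $\fF$ is locally free and the ideal of $0$ has a generator $\tau$. The class of the extension
$$
0\longrightarrow\cF\stackrel{\tau}{\longrightarrow}\fF/\tau^2\fF\longrightarrow\cF\longrightarrow0
$$
is a non--zero scalar times $\eta$, so no non--zero section of $\cF$ lifts to $\fF/\tau^2\fF$. Thus every section of $\fF$ vanishes on $X\times\{0\}$. In other words, the finitely generated $\cO(T)$--module $M:=H^0\big(\fF\big)$ satisfies $M=\tau M$. By Nakayama's lemma $M\otimes\bC(T)=0$, i.e. the generic fibre of $\fF$ has no non--zero sections. We conclude by semicontinuity.
\end{proof}

\section{The lower bound for the quantum number}
\label{sSharp}
We begin by listing the surfaces of small degree when $i_X=2$. The list will be used again in the next section.

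\begin{lemma}
\label{lSmall}
Let $X$ be a Fano threefold with $i_X=2$.

If $D\ne0$ is an effective divisor with $Dh^2\le d/2$, then $d\ge6$ and one of the following holds.
\begin{enumerate}
\item $D$ is a multiple of a plane and $h^0\big(\cO_X(D)\big)=1$.
\item $D$ is a smooth quadric or a smooth cubic scroll, and it is a union of fibres of a $\p1$--bundle $\pi\colon X\to B$ whose fibres are lines.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $0<Dh^2<d$, the class $h$ does not generate $\Pic(X)$. By the classification \cite[Section 3.3]{I--P}, $d\in\{6,7\}$ and $X$ is one of the three threefolds below. In particular $Dh^2\le3$.

Let $X$ be the flag threefold in $\p2\times\p2$, or $\p1\times\p1\times\p1$. Then $h=\sum h_j$, where the $h_j$ are the pull--backs of the hyperplane classes of the factors, and $D\sim\sum a_jh_j$ with all $a_j\ge0$. The degree $Dh^2$ is $3\sum a_j$ in the first case and $2\sum a_j$ in the second. Hence $D\in\vert h_j\vert$ for some $j$, and (2) holds for a projection $\pi$ onto $\p2$ or $\p1\times\p1$ respectively.

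Let $X$ be the blow up of $\p3$ at a point, with exceptional plane $E$. Let $\pi\colon X\to\p2$ be the projection from that point and $f$ the pull--back of the class of a line. Then $h=E+2f$ and $D\sim aE+bf$. As $f$ and $E+f$ are nef, we have $a=Df^2\ge0$ and $b=D(E+f)^2\ge0$. Now $Dh^2=a+3b\le3$, so either $b=0$ and (1) holds, or $D\in\vert f\vert$ and (2) holds.
\end{proof}

\medbreak
\noindent{\it Proof of Theorem \ref{tSharp}.}
Let $\cE$ be a non--ordinary instanton bundle. Serre duality gives
\begin{equation}
\label{Duality}
h^j\big(\cE(th)\big)=h^{3-j}\big(\cE((1-2q-t)h)\big).
\end{equation}
Suppose for a moment that $\cO_X(h)$ is very ample, and let $H$ be a smooth hyperplane section. From $h^0\big(\cE((1-q)h)\big)=h^1\big(\cE(-qh)\big)=0$ we get $h^0\big(\cE((1-q)h)\otimes\cO_H\big)=0$. A fortiori $h^0\big(\cE(-qh)\otimes\cO_H\big)=0$, whence
\begin{equation}
\label{Next}
h^1\big(\cE(-(q+1)h)\big)\le h^1\big(\cE(-qh)\big)=0.
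\end{equation}

It follows that $h^2\big(\cE\big)=h^1\big(\cE((1-2q)h)\big)$ vanishes on every $X$: by definition if $q=1$, and by Inequality \eqref{Next} if $q=2$, since then $X$ is $\p3$ or $Q$. As $h^0\big(\cE\big)=0$, Equality \eqref{RR} yields
$$
0\ge\chi(\cE)=2-\varepsilon-(2q-1)\frac k2.
$$
So $k$ is even and positive, and $k\ge4$ if $i_X=1$.

It remains to show that $\cE$ splits if $i_X=2$, $d\ge6$ and $k=2$. In this case $h^2\big(\cE(h)\big)=0$ by Equality \eqref{Duality} and Inequality \eqref{Next}. Moreover $c_1(\cE(h))=h$ and $c_2(\cE(h))=c_2(\cE)$, so $\chi(\cE(h))=d$. Thus $H^0\big(\cE(h)\big)$ contains a subspace $V$ of dimension $d$.

We now use the count familiar from the Castelnuovo--de Franchis inequality. The kernel of $\wedge^2V\to H^0\big(\cO_X(h)\big)$ has codimension at most $d+2$, while the Grassmannian $G(2,V)$ has dimension $2d-4\ge d+2$. Hence the kernel contains a non--zero decomposable vector, i.e. two linearly independent sections of $\cE(h)$ generate a subsheaf of rank $1$. Its saturation $\cO_X(D)$ satisfies $h^0\big(\cO_X(D)\big)\ge2$, and $Dh^2\le d/2$ by semistability. So we may take $D$ as in Lemma \ref{lSmall}~(2).

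A smooth hyperplane section of $D$ is rational, hence $(D-h)Dh=-2$ by adjunction. Therefore $c_2(\cE(h-D))h=2+(D-h)Dh=0$, and Sequence \eqref{seqSaturated} becomes
$$
0\longrightarrow\cO_X(D)\longrightarrow\cE(h)\longrightarrow\cO_X(h-D)\longrightarrow0.
$$
The line bundle $\cO_X(2D-h)$ has degree $-1$ on the fibres of $\pi$, so it has no cohomology and the sequence splits.
\qed

\section{Existence when $i_X\ge2$}
\label{sExistence}
In higher index the bundle $\cE_Z$ is already stable, because a surface of small degree cannot contain two disjoint conics.

\medbreak
\noindent{\it Proof of Theorem \ref{tExistence}.}
There are arbitrarily many disjoint conics on $X$. On the homogeneous threefolds $\p3$ and $Q$, take general translates of one conic. If $i_X=2$, a smooth hyperplane section is a blow up of $\p2$ at $9-d\ge2$ points. As in \cite[Lemma 5.1]{A--C--G}, take the strict transforms of general lines through one of these points.

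Let $Z$ be any union of $s=k/2+q-1$ disjoint conics. By Equalities \eqref{Invariants} it suffices to prove that $\cE_Z$ is $\mu$--stable, which also gives $h^0\big(\cE_Z\big)=0$. Suppose on the contrary that $h^0\big(\cE_Z(D)\big)\ne0$ for some $D$ with $Dh^2\le\varepsilon d/2$. The divisor $(1-q-\varepsilon)h+D$ has negative degree. So Sequence \eqref{seqConics} shows that $Z$ lies on an effective divisor $S\sim(q-1)h+D$, and
$$
Sh^2\le\left(q-1+\frac\varepsilon2\right)d.
$$

If $i_X\ge3$, then $s\ge2$, and $S$ is a plane in $\p3$ or a hyperplane section of $Q$. If $i_X=2$, then Lemma \ref{lSmall} applies to $S$. In particular $d\ge6$, so $k\ge4$ and again $s\ge2$. In all cases we get two disjoint conics on a plane, on an irreducible quadric surface or on a smooth cubic scroll. But any two conics on such a surface meet: on a quadric they are plane sections, and on the cubic scroll, which is a blow up of $\p2$, they are pull--backs of lines.
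\qed

\section{Existence when $i_X=1$}
\label{sPrime}
In this section $i_X=1$, so $\varepsilon=0$ and $q=1$. The only fact we need about prime threefolds is classical, and it is also the starting point of \cite[Section 6]{A--C--G}: {\sl a prime Fano threefold with very ample $\cO_X(h)$ contains a conic with trivial normal bundle.} See \cite[Proposition 4.3 and Theorem 4.4]{Isk} together with \cite{Sh}, or the summary in \cite[Section 2.3]{B--F}.

One such conic yields as many disjoint ones as we like, by the usual argument for free rational curves.

\begin{lemma}
\label{lConics}
Let $X$ be a Fano threefold containing a conic $C$ with trivial normal bundle.

Every closed subset $Y\subseteq X$ of dimension at most $1$ is disjoint from some conic with trivial normal bundle.
\end{lemma}
\begin{proof}
We have $h^0\big(\cN_{C\vert X}\big)=2$ and $h^1\big(\cN_{C\vert X}\big)=0$. Hence a neighbourhood $U$ of $C$ in the Hilbert scheme is a smooth surface parameterizing conics $C'$ with trivial normal bundle. The map from the universal curve over $U$ to $X$ is \'etale, because each evaluation $H^0\big(\cN_{C'\vert X}\big)\otimes\cO_{C'}\to\cN_{C'\vert X}$ is an isomorphism. Thus the preimage of $Y$ has dimension at most $1$ and does not dominate $U$.
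\end{proof}

The following computation is the heart of the paper.

\begin{proposition}
\label{pKey}
Let $X$ be a Fano threefold with $i_X=1$. Let $Z\subseteq X$ be a union of $s\ge1$ disjoint conics with trivial normal bundles, and let $\sigma$ be the section of $\cF:=\cE_Z$ vanishing on $Z$.

Then $H^0\big(\cF\big)=\bC\sigma$, $h^1\big(\cF\big)=s-1$ and $h^2\big(\cF\otimes\cF^\vee\big)=0$. Moreover, the map $H^1\big(\cF\otimes\cF^\vee\big)\to H^1\big(\cF\big)$ given by $\eta\mapsto\eta\cup\sigma$ is surjective.
\end{proposition}
\begin{proof}
Sequence \eqref{seqConics} reads
\begin{equation}
\label{seqF}
0\longrightarrow\cO_X\stackrel{\sigma}{\longrightarrow}\cF\longrightarrow\cI_Z\longrightarrow0.
\end{equation}
Hence $H^0\big(\cF\big)=\bC\sigma$ and
$$
h^1\big(\cF\big)=h^1\big(\cI_Z\big)=s-1,\qquad h^2\big(\cF\big)\le h^2\big(\cI_Z\big)=h^1\big(\cO_Z\big)=0.
$$
The map $\eta\mapsto\eta\cup\sigma$ is induced by $\mathrm{id}\otimes\sigma^\vee\colon\cF\otimes\cF^\vee\to\cF$. The morphism $\sigma^\vee\colon\cF^\vee\to\cO_X$ has image $\cI_Z$ and kernel $\det(\cF^\vee)\cong\cO_X$. So $\mathrm{id}\otimes\sigma^\vee=\beta\circ\alpha$, where $\alpha$ and $\beta$ fit into the exact sequences
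\begin{gather*}
0\longrightarrow\cF\longrightarrow\cF\otimes\cF^\vee\stackrel{\alpha}{\longrightarrow}\cF\otimes\cI_Z\longrightarrow0,\\
0\longrightarrow\cF\otimes\cI_Z\stackrel{\beta}{\longrightarrow}\cF\longrightarrow\cN_{Z\vert X}\longrightarrow0.
\end{gather*}
Since $h^2\big(\cF\big)=h^1\big(\cN_{Z\vert X}\big)=0$, both $\alpha$ and $\beta$ are surjective on $H^1$ and injective on $H^2$. Thus $H^1\big(\cF\otimes\cF^\vee\big)$ surjects onto $H^1\big(\cF\big)$, and $H^2\big(\cF\otimes\cF^\vee\big)$ injects into $H^2\big(\cF\big)=0$.
\end{proof}

\medbreak
\noindent{\it Proof of Theorem \ref{tPrime}.}
Applying Lemma \ref{lConics} repeatedly, choose a union $Z$ of $s=k/2\ge2$ disjoint conics with trivial normal bundles, and set $\cF:=\cE_Z$. By Proposition \ref{pKey} we have $H^1\big(\cF\big)\ne0$, and so there is $\eta$ with $\eta\cup\sigma\ne0$. The same proposition shows that the hypotheses of Lemma \ref{lDeform} hold. Let $\fF$ be the resulting family of vector bundles.

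By Equalities \eqref{Invariants}, every $\fF_t$ has $c_1(\fF_t)=0$ and $c_2(\fF_t)h=k$. For all but finitely many $t$,
$$
h^0\big(\fF_t\big)=h^1\big(\fF_t(-h)\big)=h^2\big(\fF_t\otimes\fF_t^\vee\big)=0,
$$
where the first vanishing comes from Lemma \ref{lDeform} and the other two from semicontinuity. If $X$ is prime, then $h^0\big(\fF_t\big)=0$ says that $\fF_t$ is $\mu$--stable, and we take $\cE:=\fF_t$.

For arbitrary $\Pic(X)$, let $D\not\sim0$ satisfy $Dh^2\ge0$. Then $h^0\big(\cO_X(-D)\big)=0$, so $h^0\big(\cF(-D)\big)=0$ by Sequence \eqref{seqF}. Hence $h^0\big(\fF_t(-D)\big)=0$ for all but finitely many $t$. As $\Pic(X)$ is countable, $\cE:=\fF_t$ is $\mu$--stable and has all the required properties for $t$ outside a countable set.
\qed

\section{Some further properties}
\label{sFurther}
The properties of the bundles on prime threefolds established in \cite[Sections 7 and 8]{A--C--G} concerning lines and moduli are not lost in our approach.

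\begin{remark}
In Theorem \ref{tPrime}, assume $\cO_X(h)$ very ample and pick a line $L$ in each irreducible component of the Hilbert scheme of lines. By Lemma \ref{lConics} we can take $Z$ disjoint from these finitely many lines. Sequence \eqref{seqF} then gives $\cF\otimes\cO_L\cong\cO_L^{\oplus2}$. This is an open condition, so we can choose $\cE$ trivial on the general line of every component.

Moreover, stability gives $h^0\big(\cE\otimes\cE^\vee\big)=1$ and $h^3\big(\cE\otimes\cE^\vee\big)=h^0\big(\cE\otimes\cE^\vee(-h)\big)=0$, while $\chi(\cE\otimes\cE^\vee)=4-2k$. Since $h^2\big(\cE\otimes\cE^\vee\big)=0$, the moduli space of stable bundles is smooth of dimension $2k-3$ at $\cE$.
\end{remark}

We close with a direct proof of the description of endomorphisms in \cite[Theorem 1.2]{A--C--G}, which was not needed above.

\begin{proposition}
Let $X$ be a Fano threefold and $\cE$ any instanton bundle on $X$.

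Either $\cE$ is simple, or it is a sum of two line bundles of slope $\mu(\cE)$ and $\Hom_X\big(\cE,\cE\big)\cong\bC^{\oplus2}$ acts diagonally.
\end{proposition}
\begin{proof}
Suppose that $\varphi\ne0$ is an endomorphism with $\varphi^2=0$. Its kernel is a saturated subsheaf $\cO_X(D)$. Its image is $\cI_W(-D-\varepsilon h)$ by Sequence \eqref{seqSaturated}, and it is contained in the kernel. Hence $h^0\big(\cO_X(2D+\varepsilon h)\big)\ne0$. Semistability gives $(2D+\varepsilon h)h^2\le0$, so $2D+\varepsilon h\sim0$. As $h$ is primitive in the free group $\Pic(X)$, we get $\varepsilon=0$ and $D\sim0$, which contradicts $h^0\big(\cE\big)=0$.

Thus the finite dimensional algebra $\Hom_X\big(\cE,\cE\big)$ has no non--zero nilpotents, and so it is a product of copies of $\bC$. Its idempotents decompose $\cE$, so there are at most two copies. If there are two, the summands have the same slope by semistability.
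\end{proof}

\end{document}
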